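# Biases average: an elementary proof of the Gross–Grupel theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gross and Grupel determined the values of $p$ for which the $n$-cube has a $\pm1$ colouring in which exactly a $p$-fraction of the neighbours of every vertex have colour $1$. We derive their theorem from one observation: two such colourings can be merged, in twice the dimension, so that their biases average. Starting from the two constant colourings, this reaches every admissible $p$. The proof uses no codes and no linear algebra. The same observation shows that scenery reconstruction fails for $n\ge4$, and that there are doubly exponentially many colourings for every admissible $p\in(0,1)$.

## 1. The theorem and its known proofs

Let $Q_n=\{-1,1\}^n$, where $n\ge1$ and two vertices are adjacent if they differ in exactly one coordinate. For $f:Q_n\to\{-1,1\}$, let $d_f(z)$ be the number of neighbours of $z$ at which $f=1$. The function $f$ is *locally $p$-biased*, or *has bias $p$*, if $d_f(z)=pn$ for every $z$.

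**Theorem** (Gross and Grupel [5, Theorem 1.1]). *Let $p\in[0,1]$. A locally $p$-biased function on $Q_n$ exists if and only if $p=b/2^k$ for some integers $b,k\ge0$ with $2^k\mid n$.*

Necessity is a double count, which we keep from [5]. The content of the theorem is the construction.

**The original proof** [5, §2] takes the perfect Hamming codes as given and proves three lemmas. The first turns a perfect code into a function of bias $1/2^k$ on $Q_{2^k}$. The second takes a union of disjoint translates to obtain bias $b/2^k$. The third lifts the result to all multiples of the dimension.

**The simplest earlier proof I know** merges these steps by using syndromes. Label the coordinates by vectors $v_1,\dots,v_n\in\mathbb F_2^k$, using each vector $n/2^k$ times, and put $s(z)=\sum_{i:z_i=-1}v_i$. Choose $B\subseteq\mathbb F_2^k$ of size $b$, and let $f(z)=1$ exactly when $s(z)\in B$. Since $v_i=-v_i$, flipping coordinate $i$ adds $v_i$ to $s(z)$. Translation permutes $\mathbb F_2^k$, so $s$ takes each value $n/2^k$ times on every neighbourhood. Hence $f$ has bias $b/2^k$.

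This argument is folklore and goes back to Hamming [6]. It is standard in work on perfect multiple coverings and perfect colourings; see [8], [3] and [1, §4]. It is also the usual solution of the chessboard coin-flipping puzzle.

**What is new.** The contribution of this note is a proof of the Theorem from a single closure property:

> If $p$ and $q$ are biases in dimension $n$, then $(p+q)/2$ is a bias in dimension $2n$.

The numerator, the denominator and the odd part of the dimension need no separate constructions. The only fact about the cube that has to be checked concerns two neighbours of a vertex.

Doubling the dimension with the help of a parity bit is a classical idea, used in Vasil'ev's construction of perfect codes [7]. The lemma below is a version of that step with two arbitrary inputs. Calbet [2] merges two functions in a different way, adding two coordinates, to count locally stable functions. I have not found the averaging form, or this proof of the Theorem, in the literature.

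## 2. The proof

For $x,y\in Q_n$, write $xy=(x_1y_1,\dots,x_ny_n)$. Given $f,g:Q_n\to\{-1,1\}$, define a function on $Q_{2n}=Q_n\times Q_n$ by

$$
(f\star g)(x,y)=
\begin{cases}
f(xy)&\text{if }x_1\cdots x_n=1,\\
g(xy)&\text{if }x_1\cdots x_n=-1.
\end{cases}
$$

**Lemma.** *We have $d_{f\star g}(x,y)=d_f(xy)+d_g(xy)$. In particular, if $f$ and $g$ have biases $p$ and $q$, then $f\star g$ has bias $(p+q)/2$.*

*Proof.* Flipping $x_i$ and flipping $y_i$ both move $xy$ to its $i$-th neighbour $w$, but only the first changes the sign of $x_1\cdots x_n$. So at these two neighbours of $(x,y)$, the values of $f\star g$ are $f(w)$ and $g(w)$ in some order. Sum over $i$. ∎

**Proof of the Theorem.**

*If.* Induct on $k$. For $k=0$ we have $p\in\{0,1\}$, and a constant function works. For $k\ge1$, induction gives functions $f,g$ on $Q_{n/2}$ with biases $\lfloor b/2\rfloor/2^{k-1}$ and $\lceil b/2\rceil/2^{k-1}$, as both numbers lie in $[0,1]$. Then $f\star g$ has bias $b/2^k$.

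*Only if.* Let $f$ have bias $p$. Each vertex has $n$ neighbours, so $n\,|f^{-1}(1)|=\sum_z d_f(z)=2^npn$. Thus

$$|f^{-1}(1)|=p\,2^n.\tag{1}$$

Both $p2^n$ and $pn$ are therefore integers, so the reduced denominator of $p$ is a power of $2$ that divides $n$. ∎

This completes the proof. As an example, merging the constants $1$ and $-1$ on $Q_1$ gives the function $z\mapsto z_1$ on $Q_2$, of bias $1/2$. Merging this with the constant $-1$ gives the function on $Q_4$ that equals $1$ exactly when $x_1=x_2=y_1$, of bias $1/4$. The Hamming code of length $3$ appears here as an output of the construction.

## 3. Non-uniqueness from the same lemma

Two functions are *isomorphic* if they differ by an automorphism of $Q_n$. These automorphisms are the $2^nn!$ compositions of coordinate permutations and sign changes.

For their application to sceneries, Gross and Grupel need non-isomorphic functions that look the same along a random walk. They obtain them by further constructions and a comparison of Fourier expansions [5, §§3–4]. We need no further construction, because the identity in the Lemma holds for all $f$ and $g$. For $f\star g$ to be locally biased, only the sum $d_f+d_g$ has to be constant.

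**Corollary 1** (Gross and Grupel [5]). *For every $n\ge4$ there are two non-isomorphic functions $Q_n\to\{-1,1\}$ whose sequences of values along a simple random walk, started at a uniform vertex, have the same law.*

*Proof.* For every $f:Q_2\to\{-1,1\}$ we have $d_f+d_{-f}=2$. Hence $f\star(-f)=x_1x_2\,f(xy)$ has bias $1/2$ on $Q_4$. Taking $f=1$ and $f=\min$ gives

$$x_1x_2\qquad\text{and}\qquad x_1x_2\min(x_1y_1,\,x_2y_2).$$

Regard both as functions on $Q_n$ that ignore the other coordinates. The first depends on exactly two coordinates and the second on exactly four, so they are not isomorphic.

For either function, the initial value is a fair sign by (1). Every vertex has exactly two neighbours of the opposite value. So at each step the observed value changes with probability $2/n$, whatever the past. This determines the law of the sequence. ∎

**Corollary 2.** *Let $0<p<1$ satisfy the condition of the Theorem, and put $r=\min(p,1-p)$. Then $Q_n$ carries at least $2^{\,r2^{n/2+1}}$ locally $p$-biased functions. They form at least*

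$$\frac{2^{\,2^{n/2+1}/n}}{2^n\,n!}$$

*isomorphism classes.*

*Proof.* Negation exchanges the biases $p$ and $1-p$, so assume $p\le1/2$. Write $p=b/2^k$ with $2^k\mid n$. Since $0<p<1$, we have $k\ge1$. By the Theorem there is a function $h$ of bias $2p$ on $Q_{n/2}$. By (1), the set $T=h^{-1}(1)$ has $p2^{n/2+1}$ elements.

For any $A\subseteq T$, let $f$ equal $1$ exactly on $A$, and let $g$ equal $1$ exactly on $T\setminus A$. Then $d_f+d_g=d_h=pn$, so $f\star g$ has bias $p$ on $Q_n$. Different sets $A$ give different functions, because $f(y)=(f\star g)((1,\dots,1),y)$. This proves the first bound.

For the second, $rn$ is a positive integer, so $r\ge1/n$. Each isomorphism class has at most $2^nn!$ members. ∎

Conjecture 1.2 in the arXiv version of [5] asserts that the number of isomorphism classes is super-exponential in $n$ for every admissible $p>0$. Corollary 2 proves this uniformly for $0<p<1$. The value $p=1$ must be excluded, since only a constant function has that bias.

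Doubly exponential bounds were already known for $p=1/n$, through perfect codes [7, 5], and for $p=1/2$, where the first bound of Corollary 2 is Calbet's $2^{2^{n/2}}$ [2]. The free choice of $A$ corresponds to the arbitrary function in Vasil'ev's construction. The analogous existence and counting problems on $\mathbb Z^n$ were solved by van Hintum [4].

## 4. In what sense the proof is simpler

| | Gross–Grupel | Syndrome proof | This proof |
|---|---|---|---|
| Starting object | A perfect Hamming code | The vector space $\mathbb F_2^k$ | The two constant functions |
| Construction | Extension, union of translates, lift | Balanced labelling, syndrome map, target set | One operation, iterated |
| What is checked | Three lemmas, with perfectness cited | Equidistribution of $2^k$ syndromes on a neighbourhood | The values at two neighbours |

The proof in Section 2 is much shorter than the original and relies on no cited result. The syndrome proof is also only a few lines long, and it gives a closed formula where ours uses induction. I do not claim to improve on its length. The simplification is in two other respects.

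First, the proof needs fewer ingredients. It has no auxiliary space, labelling or many-valued colouring. Every function it constructs is itself a locally biased $\pm1$ function on a cube.

Second, one lemma gives both existence and non-uniqueness. For a given $k$, all labellings in the syndrome construction differ by a permutation of coordinates, so that construction yields at most $\binom{2^k}{b}\le2^n$ isomorphism classes. It therefore needs an additional idea to reach Corollary 2, whereas the Lemma gives the Theorem and both corollaries directly.
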